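\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\title{An elementary proof that Bianchi groups\\ are conjugacy separable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Chagas and Zalesskii
that every non-uniform arithmetic lattice of $SL_2(\C)$, and hence
every Bianchi group, is conjugacy separable. It uses two explicit
families of disjoint hyperbolic planes, a linking number, and the
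classical theorems of M.~Hall and Stebe on free groups and free
products.
\end{abstract}

\section{Introduction}

Let $d$ be a square-free positive integer and let $O_d$ be the ring of
integers of $k=\Q(\sqrt{-d})$. The Bianchi group $PSL_2(O_d)$ acts on
hyperbolic space $\HH$ with a non-compact quotient of finite volume,
and its parabolic fixed points are the points of $k\cup\{\infty\}$;
see \cite{EGM}. A subgroup of $SL_2(\C)$ is a non-uniform arithmetic
lattice exactly when it has a conjugate commensurable with some
$SL_2(O_d)$ \cite[Theorem 8.2.3]{MR}. Here two subgroups are called
commensurable when their intersection has finite index in each.

A group is \emph{conjugacy separable} if any two of its conjugacy
classes have different images in some finite quotient. For a finitely
presented group this yields a solution of the conjugacy problem
\cite{Mal}. Wilson and Zalesskii \cite{WZ} proved the property for
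$d=1,2,7,11$ and conjectured it for all Bianchi groups. Chagas and
Zalesskii \cite{CZ} settled the conjecture in the following form.

\begin{thm}\label{main}
Every non-uniform arithmetic lattice of $SL_2(\C)$ is conjugacy
separable.
\end{thm}

\begin{thm}\label{bianchi}
Every Bianchi group is conjugacy separable.
\end{thm}

Their proof uses the virtual embedding of a Bianchi group in a
right-angled Coxeter group \cite{ALR}, subgroup separability and
virtual retractions \cite{LR}, Minasyan's theorem that right-angled
Artin groups are hereditarily conjugacy separable \cite{Min}, and
Agol's virtual fibering \cite{Agol}. It also covers virtually limit
groups, which we do not consider. Later work treats all compact
orientable $3$-manifold groups \cite{HWZ} and all standard arithmetic
lattices of $SO(n,1)$ \cite{CRZ}. In \cite{CRZ} torsion is handled by
the cohomological criterion of Minasyan and Zalesskii \cite{MZ} instead
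of by fibering. These proofs still rest on virtual specialness and on
\cite{Min}.

The proof given here uses none of those results. Recording the order
in which a path crosses a family of disjoint planes gives a
homomorphism to a free product of groups of order two. Suppose that two
elements of infinite order are conjugate in the profinite completion.
A first family of planes moves the conjugating element into the closure
of the modular group. A second family, which extends the Farey
tessellation to $\HH$, lets us replace it by an element of the modular
group itself. Elements of finite order are separated by a linking
number.

Several ideas are borrowed. Disjoint planes obtained from congruence
conditions go back to Millson \cite{Mil}; they were used to construct
free quotients by Lubotzky \cite{Lub} and special cube complexes by
Bergeron, Haglund and Wise \cite{BHW}. Proposition \ref{localize} is a
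version, through finite quotients, of the argument with axes in
profinite trees of Ribes and Zalesskii \cite{RZ}. The passage to powers
follows \cite{CZ}. That Bianchi groups induce the full profinite
topology on the modular group (Proposition \ref{modular}) is known from
\cite{ALR,LR}; see Chu \cite{Chu} for explicit retractions onto free
groups. Proposition \ref{bound} is a special case of the goodness of
Bianchi groups \cite{GJZ}, and Proposition \ref{torsion} is a geometric
counterpart of the criterion in \cite{MZ}. We prove all of these
statements directly.

\section{General results}

We write $\widehat G$ for the profinite completion of $G$ and
$\overline X$ for the closure in $\widehat G$ of a subset $X$. All our
groups are residually finite and are regarded as subgroups of their
completions. A homomorphism and its continuous extension are denoted by
the same letter. If $N$ has finite index in $G$, then
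$\overline N=\widehat N$, $\overline N\cap G=N$ and
$\widehat G=G\overline N$. An element $a\in G$ is \emph{conjugacy
distinguished} if every $b\in G$ that is conjugate to $a$ in
$\widehat G$ is conjugate to $a$ in $G$. Conjugacy separability says
that all elements have this property.

We quote two separability theorems.
\begin{itemize}
\item[(S)] (Stebe \cite{St}) Free groups are conjugacy separable, and
so is a free product of two conjugacy separable groups.
\item[(H)] (M.~Hall \cite{Hall}) A finitely generated subgroup of a
free group is closed in the profinite topology.
\end{itemize}

Let $W$ be a free product of groups of order two, whose generators we
call \emph{letters}. Every finite subset of $W$ lies in a retract
generated by finitely many letters, so $W$ is conjugacy separable by
(S). The words of even length form a free subgroup of index two. Hence
(H), applied also to subgroups of finite index, gives
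\begin{equation}\label{hall}
\overline U\cap W=U\quad\text{and}\quad\overline U=\widehat U
\qquad\text{for every finitely generated }U\le W.
\end{equation}

\begin{lem}\label{factor}
Let $A\le W$ be generated by a set of letters, let $x\in W\setminus A$
and let $\sigma\in\overline A$. If $\sigma x\sigma^{-1}\in W$, then
$\sigma\in A$.
\end{lem}

\begin{proof}
Write $W=A*B$, $x=\alpha x'$ and $\sigma x\sigma^{-1}=\alpha'y'$, where
$\alpha,\alpha'\in A$ and the normal forms of $x'\ne1$ and $y'$ do not
begin with a syllable from $A$. Let $\pi:A\to F$ be a finite quotient
that kills none of the $A$-syllables of $x'$ and $y'$. Extend it to
$\pi:W\to F*B$ by the identity on $B$. Then $\pi(\sigma)\in F$, and
since $F*B$ is residually finite by (S), the equality
\[
\pi(\sigma\alpha)\,\pi(x')\,\pi(\sigma)^{-1}=\pi(\alpha')\,\pi(y')
\]
holds in $F*B$. Comparing the parts of the normal forms that precede
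the first $B$-syllable gives $\pi(\sigma\alpha)=\pi(\alpha')$. These
quotients are cofinal among the finite quotients of $A$, so
$\sigma\alpha=\alpha'$.
\end{proof}

\begin{deff}
Let $N$ be a finitely generated discrete subgroup of $SL_2(\C)$. A
\emph{wall system} for $N$ is an $N$-invariant, locally finite family
$\cP$ of pairwise disjoint planes in $\HH$ such that any two distinct
planes of $\cP$ lie in different orbits of some normal subgroup of
finite index in $N$.
\end{deff}

Such a family is also a wall system for every subgroup $K$ of finite
index in $N$. Let $W$ have one letter $[P]$ for each $K$-orbit $KP$ in
$\cP$. For points $x,y$ on no plane of $\cP$, put
\[
w(x,y)=[Q_1]\cdots[Q_r]\in W,
\]
where $Q_1,\dots,Q_r$ are the planes of $\cP$ met, in order, by the
segment from $x$ to $y$. The graph dual to $\cP$ is a tree, so
$w(x,y)w(y,z)=w(x,z)$. Also $w(gx,gy)=w(x,y)$ for $g\in K$. Therefore
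\[
\rho_K:K\longrightarrow W,\qquad \rho_K(g)=w(x,gx),
\]
is a homomorphism. Changing the base point $x$ changes it by a
conjugation in $W$.

We say that $a\in N$ \emph{crosses} $P\in\cP$ if $aD\subsetneq D$ for
one of the two half-spaces $D$ bounded by $P$. The positive powers of
$a$ then cross $P$ too.

\begin{lem}\label{letter}
Suppose that $a\in N$ crosses $P\in\cP$. There is a subgroup $K_0$ of
finite index in $N$ with the following property. If $K$ has finite
index in $K_0$ and $a^n\in K$ with $n\ge1$, then the letter $[P]$
occurs in every word representing a conjugate of $\rho_K(a^n)$.
\end{lem}

\begin{proof}
The element $a$ translates the dual tree along a line containing the
edge $P$ (see \cite[I.6.4]{Serre}). Number the edges of this line
consecutively as $Q_i$, $i\in\Z$, so that $aQ_i=Q_{i+l}$ with $l\ge1$.
Choose a normal subgroup $K_0$ of finite index such that
$K_0Q_i\ne K_0Q_{i+1}$ for $1\le i\le l$. Since $a$ normalizes $K_0$,
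this holds for all $i$. Now $\rho_K(a^n)$ is conjugate to
$[Q_1]\cdots[Q_{nl}]$. This word contains $[P]$, and it is cyclically
reduced because $[Q_{nl+1}]=[Q_1]$. The cyclic reduction of any
conjugate word is a cyclic permutation of it, and so contains $[P]$.
\end{proof}

\begin{pro}\label{localize}
Let $\cP$ be a wall system for $N$, let $a\in N$ cross $P\in\cP$, and
let $\Delta$ be the stabilizer of $P$ in $N$. If $b\in N$ is conjugate
to $a$ in $\widehat N$, then some $N$-conjugate of $b$ equals
$\sigma a\sigma^{-1}$ with $\sigma\in\overline\Delta$.
\end{pro}

\begin{proof}
Let $b=\gamma a\gamma^{-1}$ with $\gamma\in\widehat N$. Fix a base
point $x$, and let $g_1P,\dots,g_rP$, with $g_i\in N$, be the planes of
the orbit $NP$ that separate $x$ from $bx$. We claim that $\gamma$ lies
in the compact set
\[
C=\bigcup_{i=1}^r\overline{\langle b\rangle}\,g_i\,\overline\Delta .
\]
This suffices, for if $\gamma=\beta g_i\sigma$ with
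$\beta\in\overline{\langle b\rangle}$ and $\sigma\in\overline\Delta$,
then $g_i^{-1}bg_i=\sigma a\sigma^{-1}$.

Let $K$ be a normal subgroup of finite index in $N$ contained in the
subgroup $K_0$ of Lemma \ref{letter}. Choose $n\ge1$ with
$a^n,b^n\in K$, and choose $g\in N\cap\gamma\overline K$. Then $a^n$
and $g^{-1}b^ng$ are conjugate in $\widehat K$. Their images under
$\rho_K$ are therefore conjugate in $\widehat W$, and hence in $W$.
With base point $g^{-1}x$, the second image is
\[
w(g^{-1}x,\,g^{-1}b^nx)=\prod_{j=0}^{n-1}w(g^{-1}b^jx,\,g^{-1}b^{j+1}x).
\]
By Lemma \ref{letter} one of these factors contains $[P]$. So for some
$h\in K$ and some $j$, the plane $hP$ separates $g^{-1}b^jx$ from
$g^{-1}b^{j+1}x$. It follows that $b^{-j}ghP=g_iP$ for some $i$, that
is, $gh\in b^jg_i\Delta$. Thus $\gamma\overline K$ meets $C$. As $K$
can be taken arbitrarily small, $\gamma\in C$.
\end{proof}

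\begin{rem}\label{roots}
Let $N$ be a torsion-free normal subgroup of a group $G$, and let
$a,b\in G$ be commuting elements with $b\in Na$ and $a^n=b^n$ for some
$n\ge1$. Then $a=b$, because $ba^{-1}\in N$ has finite order.
\end{rem}

For elements of finite order we use the following condition on a
manifold $M$.
\begin{itemize}
\item[(B)] For every $n\ge2$ and every locally finite $1$-cycle $z$ in
$M$, there is a finite cover of $M$ in which the full preimage of $z$
bounds a locally finite $2$-chain modulo $n$.
\end{itemize}
Chains are taken piecewise smooth, and in general position whenever
they are intersected.

\begin{pro}\label{torsion}
Let $G$ be a finitely generated discrete subgroup of $SL_2(\C)$. Let
$N$ be a torsion-free normal subgroup of finite index such that
$\HH/N$ satisfies {\rm(B)}. Then every element of finite order in $G$
is conjugacy distinguished.
\end{pro}

\begin{proof}
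This is clear for $\pm1$. Any other element $a$ of finite order acts as
a rotation of some order $n\ge2$ about a line $\ell$, and $a^n=\pm1$.
Orient $\ell$. No element of $N$ reverses $\ell$, since it would fix a
point. The lines $g\ell$, $g\in N$, form a locally finite family,
because they are axes of rotations in the discrete group $G$. Let $L$
be the sum of these oriented lines, each taken once. It is a locally
finite $1$-cycle invariant under $N$ and under $a$.

By (B) there are a subgroup $K\le N$ of finite index, which we may take
normal in $G$, and a $K$-invariant locally finite $2$-chain $c$ in
$\HH$ with $\partial c=L$ modulo $n$. The chain
\[
c^*=c+ac+\dots+a^{n-1}c
\]
is invariant under $H=K\langle a\rangle$, and $\partial c^*=nL=0$
modulo $n$. For $h\in H$, let $\phi(h)\in\Z/n$ be the intersection
number of $c^*$ with a path $\beta$ from a generic point $x$ to $hx$.
Since $c^*$ is an $H$-invariant cycle in a contractible space, this
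depends on neither $\beta$ nor $x$, and $\phi:H\to\Z/n$ is a
homomorphism.

Let $h\in Ka$ satisfy $h^n=\pm1$. Then $h^ic=a^ic$ for all $i$, so
$\phi(h)$ is the intersection number of $c$ with the closed loop
$\beta+h\beta+\dots+h^{n-1}\beta$. In other words,
\begin{equation}\label{link}
\phi(h)\text{ is the linking number modulo $n$ of this loop with }L.
\end{equation}
The angle of $a$ is $2\pi j/n$ with $j$ prime to $n$. Take for $\beta$
a small circular arc around a point of $\ell$ that lies on no other
line of $L$. The loop winds $j$ times around $\ell$, so
$\phi(a)=\pm j\ne0$.

Now let $b=\gamma a\gamma^{-1}\in G$ with $\gamma\in\widehat G$. After
conjugating $b$ in $G$ we may assume that $\gamma\in\overline K$. Then
$b\in Ka$, $b\ne\pm1$, $b^n=a^n$ and $\phi(b)=\phi(a)\ne0$. If the axis
of $b$ were not a line of $L$, we could take $\beta$ inside a small
ball centred on that axis and disjoint from $L$, and (\ref{link}) would
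give $\phi(b)=0$. So the axis of $b$ is $g\ell$ for some $g\in N$. Then
$g^{-1}bg\in Na$ has the same axis as $a$ and so commutes with $a$. By
Remark \ref{roots}, $g^{-1}bg=a$.
\end{proof}

\section{Groups commensurable with Bianchi groups}

Put $R=\Z[\sqrt{-d}]$ and let $\Lambda(m)$ be the kernel of
$SL_2(R)\to SL_2(R/mR)$. The group $\Lambda=\Lambda(4)$ has finite
index in $SL_2(O_d)$ and is torsion-free by Minkowski's lemma.
Conjugation by $GL_2(k)$ preserves its commensurability class.

We use the upper half-space model of $\HH$. A Hermitian matrix
\[
X=\begin{pmatrix}r&\zeta\\ \bar\zeta&s\end{pmatrix},\qquad
\zeta=p+q\sqrt{-d}\quad(p,q,r,s\in\R),\qquad \det X<0,
\]
defines the circle or line $r|z|^2+\zeta\bar z+\bar\zeta z+s=0$ and the
plane $P_X$ that it bounds. The action of $g\in SL_2(\C)$ on planes
corresponds to $X\mapsto(g^{-1})^*Xg^{-1}$. It preserves the
polarization of $-\det$, which is
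\[
\langle X,X'\rangle=pp'+dqq'-\tfrac12(rs'+r's).
\]
Recall that two distinct planes $P_X$ and $P_{X'}$ meet if and only if
$\langle X,X'\rangle^2<\det X\det X'$. Their boundary circles are
disjoint if the opposite strict inequality holds.

Let $P_0$ be the plane over $\R\cup\{\infty\}$. Its matrix $X_0$ has
$r=s=p=0$ and $q=1$, so $\det X_0=-d$ and $\langle X,X_0\rangle=dq$.
Our two families are
\[
\cE=\Lambda P_0,\qquad
\cF=\Bigl\{P_X:\ X\in M_2(R),\ \det X=-1,\
X\equiv\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)
\bmod 2R\Bigr\}.
\]
The congruence says that $p$ is odd and that $q,r,s$ are even. The
\emph{Farey tessellation} of $P_0$ is the tiling by the
$SL_2(\Z)$-translates of the ideal triangle $(0,1,\infty)$.

\begin{lem}\label{planes}
\begin{enumerate}
\item[(i)] $\cE$ and $\cF$ are wall systems for $\Lambda$. The
stabilizer of $P_0$ in $\Lambda$ is $\Lambda\cap SL_2(\Z)$.
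\item[(ii)] The planes of $\cF$ cut out on $P_0$ exactly the Farey
tessellation. The three planes through the sides of a Farey triangle
lie in three different $\Lambda$-orbits.
\item[(iii)] There is $P_1\in\cF$ such that no $\Lambda$-translate of
its boundary circle meets $\R\cup\{\infty\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Each family is given by a $\Lambda$-invariant set of matrices over
$R$ with fixed determinant, so it is locally finite. If $P_X\ne P_{X'}$
belong to the same family, then $X\not\equiv\pm X'$ modulo a large
multiple $m$ of $4$, so these planes lie in different
$\Lambda(m)$-orbits. A matrix $X$ in the orbit of $X_0$ has
$q\equiv1\bmod4$. Hence $|\langle X,X_0\rangle|\ge d$, and the planes
of $\cE$ are pairwise disjoint. For two matrices defining planes of
$\cF$, the number $\langle X,X'\rangle$ is an odd integer, so the
planes of $\cF$ are pairwise disjoint too. Finally, an element of
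$\Lambda$ that preserves $P_0$ equals plus or minus its complex
conjugate, and reduction modulo $4$ excludes the minus sign.

(ii) Let $P_X\in\cF$. If $q\ne0$, then
$\langle X,X_0\rangle^2\ge4d^2>d$, and the circle of $X$ misses
$\R\cup\{\infty\}$. If $q=0$, then $P_X\cap P_0$ joins the two roots of
$\frac r2z^2+pz+\frac s2$. These polynomials run through all integral
binary forms of discriminant $1$. Their pairs of roots are the pairs
$e/f$, $e'/f'$ with $ef'-e'f=\pm1$, which are the ends of the Farey
edges. The sides of the triangle $(0,1,\infty)$ have $(r,s)=(0,0)$,
$(0,-2)$ and $(2,0)$. These pairs are distinct modulo $4$, even up to
sign. The other triangles follow because $SL_2(\Z)$ normalizes
$\Lambda$.

(iii) Take $r=2$, $s=2d$, $p=1$ and $q=2$. Every matrix in the
$\Lambda$-orbit of this one has $q\equiv2\bmod4$, so the first step of
(ii) applies.
\end{proof}

\begin{pro}\label{modular}
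Let $N$ have finite index in $\Lambda$ and put $\Delta=N\cap SL_2(\Z)$.
Let $\rho:N\to W$ be the homomorphism defined by $\cF$, with base point
$x$ inside a Farey triangle of $P_0$. Let $A\le W$ be generated by the
letters of the planes that meet $P_0$. Then $\rho(\Delta)\le A$ and
$\overline\Delta=\widehat\Delta$. Moreover, if
$\sigma\in\overline\Delta$ and $\rho(\sigma)\in W$, then
$\sigma\in\Delta$.
\end{pro}

\begin{proof}
An element $\delta\ne1$ of $\Delta$ has infinite order, so it moves
every Farey triangle. The segment from $x$ to $\delta x$ lies in $P_0$,
and any two consecutive Farey edges that it crosses are sides of one
triangle. By Lemma \ref{planes}(ii), $\rho(\delta)$ is a non-empty
reduced word in the letters of $A$. Thus $\rho$ embeds the finitely
generated group $\Delta$ in $A$. By (\ref{hall}) the composite
$\widehat\Delta\to\overline\Delta\to\widehat W$ is injective, and its
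image meets $W$ in $\rho(\Delta)$. The remaining assertions follow.
\end{proof}

\begin{pro}\label{bound}
If $N$ is a torsion-free group commensurable with $\Lambda$, then
$M=\HH/N$ satisfies {\rm(B)}.
\end{pro}

\begin{proof}
The manifold $M$ is the interior of a compact manifold $M_c$ with
non-empty boundary. Its first locally finite homology group is
$H_1(M_c,\partial M_c)$, which is generated by paths with both ends on
the boundary. Such a path is either trivial in this group or equivalent
to the image of a geodesic joining two points of $k\cup\{\infty\}$.
Finitely many finite covers have a common finite cover, so it is enough
to treat the image $z$ of one such geodesic. After conjugating $N$ by
an element of $GL_2(k)$, we may assume that the geodesic joins $0$ to
$\infty$, and so lies in $P_0$.

Put $\Delta=N\cap\Lambda\cap SL_2(\Z)$ and $S=P_0/\Delta$. The map
$S\to M$ is proper by Lemma \ref{planes}(i), and $z$ is the image of a
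proper line $z_S$ in $S$. Modulo $n$, this line is Poincar\'e dual to a
class
\[
\psi\in H^1(S,\Z/n)=\operatorname{Hom}(\Delta,\Z/n).
\]
By Proposition \ref{modular}, applied to $N\cap\Lambda$, there is a
normal subgroup $K$ of finite index in $N$ with
$K\cap\Delta\le\ker\psi$. Let $S'\to S$ be the pull-back of the cover
$\HH/K\to M$. Each component of $S'$ is a copy of $P_0/(K\cap\Delta)$,
so $\psi$ pulls back to zero on $S'$. Hence the preimage of $z_S$ in
$S'$ bounds a locally finite chain modulo $n$. The proper map
$S'\to\HH/K$ carries it to a chain bounded by the preimage of $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that the lattice $G$ is commensurable with $\Lambda$.
Elements of finite order are conjugacy distinguished by Propositions
\ref{torsion} and \ref{bound}. Let $a\in G$ have infinite order, and
let $b=\gamma a\gamma^{-1}\in G$ with $\gamma\in\widehat G$.

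We first conjugate $G$ by an element of $GL_2(k)$ to put $a$ in a good
position.
\begin{itemize}
\item If $a$ is loxodromic, we arrange that one fixed point lies inside
the boundary circle of $P_1$ and the other lies on the opposite side of
the real line. This is possible because $GL_2(k)$ is dense in
$GL_2(\C)$. Some power $a_0\in\Lambda$ of $a$ then crosses both
$P_0\in\cE$ and $P_1\in\cF$.
\item If $a$ is parabolic, its fixed point is in $k\cup\{\infty\}$. We
move it to $\infty$ and rescale by an element of $k^*$, so that $a$ is
a translation by a number that is neither real nor purely imaginary.
Some power $a_0\in\Lambda$ of $a$ then crosses $P_0\in\cE$.
\end{itemize}

Choose a normal subgroup $N$ of finite index in $G$ contained in
$\Lambda$. In the loxodromic case take it inside the subgroup $K_0$
that Lemma \ref{letter} provides for $a_0$ and $P_1$. Put
$\Delta=N\cap SL_2(\Z)$. Let $\tau$ be the automorphism of $\Lambda$
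given by complex conjugation. Choose $n\ge1$ so that $u=a^n$ is a
positive power of $a_0$ and both $u$ and $\tau(u)$ lie in $N$.

After conjugating $b$ in $G$ we may assume that $\gamma\in\overline N$.
Then $b\in Na$, and this remains true if $b$ is replaced by an
$N$-conjugate. The elements $u$ and $v=b^n$ of $N$ are conjugate in
$\widehat N$. By Proposition \ref{localize}, applied to $\cE$ and
$P_0$, we may therefore assume that
\[
v=\sigma u\sigma^{-1}\qquad\text{with }\sigma\in\overline\Delta .
\]
We claim that $v$ is conjugate to $u$ by an element of $\Delta$.

Suppose that $a$ is loxodromic, and let $\rho$ and $A$ be as in
Proposition \ref{modular}. The letter $[P_1]$ is not in $A$ by Lemma
\ref{planes}(iii), so $\rho(u)\notin A$ by Lemma \ref{letter}. The
element $\rho(\sigma)\in\overline A$ conjugates $\rho(u)$ to
$\rho(v)\in W$. Lemma \ref{factor} gives $\rho(\sigma)\in A$, and
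Proposition \ref{modular} gives $\sigma\in\Delta$.

Suppose that $a$ is parabolic. Then $u=1+tE$, where
$E=\bigl(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\bigr)$ and
$t+\bar t$ is a non-zero integer. Thus
$u\tau(u)=1+(t+\bar t)E\in\Delta$. The extension of $\tau$ to
$\widehat\Lambda$ fixes $\overline\Delta$ pointwise, so
\[
v\tau(v)=\sigma\,u\tau(u)\,\sigma^{-1}\in\overline\Delta\cap\Lambda .
\]
This element is fixed by $\tau$ and lies in
$\overline N\cap\Lambda=N$, so it lies in $\Delta$. The group $\Delta$
is free, being a torsion-free subgroup of $SL_2(\Z)$, and
$\overline\Delta=\widehat\Delta$. By (S) there is $\delta\in\Delta$
with $v\tau(v)=\delta u\tau(u)\delta^{-1}$. So $\delta^{-1}\sigma$
commutes with $1+(t+\bar t)E$. Consider its image in
$SL_2(\widehat R)$, where $\widehat R=\varprojlim R/mR$. Since
$\widehat R$ is additively torsion-free, this image commutes with $E$,
and hence with $u$. Thus $\delta^{-1}v\delta$ and $u$ have the same
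image in $SL_2(\widehat R)$, and so they are equal. This proves the
claim.

After conjugating $b$ once more, we have $b\in Na$ and
$b^n=a^n\ne\pm1$. The centralizer of a non-central element of
$SL_2(\C)$ is abelian, so $a$ and $b$ commute. By Remark \ref{roots},
$b=a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bianchi}]
Let $a,b\in G=SL_2(O_d)$ have images that are conjugate in the
profinite completion $\widehat G/\{\pm1\}$ of $PSL_2(O_d)$. Then $b$ is
conjugate to $a$ or to $-a$ in $\widehat G$. By Theorem \ref{main} the
same holds in $G$, so the images are conjugate in $PSL_2(O_d)$.
\end{proof}

The last argument applies equally to every non-uniform arithmetic
lattice of $PSL_2(\C)$.

\end{document}
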